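\documentclass{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\toto}{\rightrightarrows}
\newcommand{\Map}{\operatorname{Map}}
\newcommand{\MM}{\mathbf{M}}
\newcommand{\Av}{\operatorname{Av}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Diff}{\operatorname{Diff}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\BB}{\mathscr{B}}
\newcommand{\DD}{\mathscr{D}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\NN}{\mathscr{N}}
\newcommand{\Frechet}{Fr\'{e}chet\ }

\begin{document}

\title[Spaces of Mappings from a Proper Lie Groupoid]{The Smooth Structure of Spaces of Mappings from a Proper Lie Groupoid}
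\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a proper Lie groupoid, let $H$ be any Lie groupoid, and let $0\le r\le\infty$. We show that the complete $C^r$ maps from $G$ to $H$, that is, the homomorphisms defined on an atlas of $G$, form a smooth manifold modeled on multiplicative sections of the pullback tangent groupoid. This extends the structure theorem for maps from a compact orbifold to an orbifold: the source may be noncompact and may have isotropy of positive dimension, and the target need not be \'etale, proper or Hausdorff. We deduce that the stack of $C^r$ maps from a compact separated differentiable stack to an arbitrary differentiable stack is presented by a Banach ($r$ finite) or \Frechet ($r=\infty$) Lie groupoid. Both statements fail if properness of the source is omitted. As an application, the self-equivalences of a compact separated stack form a \Frechet differentiable stack.
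\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{IntroSection}

If $M$ and $N$ are manifolds and $M$ is compact, the exponential map of $N$ turns small sections of $f^*TN$ into maps close to $f$. The resulting charts make $C^r(M,N)$ a smooth Banach manifold, or a \Frechet manifold when $r=\infty$. For noncompact $M$ one uses compactly supported sections instead. See \cite{KM} for an account.

Borzellino and Brunsden \cite[Theorem~1]{BB} gave the corresponding statement for effective orbifolds: if $\mathcal O$ is compact and $r\ge1$, the \emph{complete} $C^r$ maps $\mathcal O\to\mathcal P$ form a manifold modeled on orbisections of the pullback tangent orbibundle. They regard complete maps as essentially the same as groupoid homomorphisms. We take groupoid homomorphisms as the definition, for a reason explained in example~\ref{MoebiusExample}.

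Other results on this question restrict either the source or the target. When both are orbifolds and the source is compact, the maps form an infinite-dimensional orbifold. This is due to W.~Chen \cite{Che}; other constructions were given by B.~Chen, Du and Liao \cite{CDL} and recently by Sugimoto \cite{Sug}, who also treats smooth and Sobolev maps. When the source is a compact manifold, Roberts and Vozzo \cite{RV} allow any differentiable stack as target and present the smooth mapping stack by a \Frechet Lie groupoid, using Whitney extension operators; see also \cite{RS,AGS}. Parasporo's theorem on homotopy fixed loci \cite{Par} covers maps from the classifying stack of a compact Lie group to a separated stack. For noncompact orbifolds, Schmeding \cite{Sch} constructed the Lie group of diffeomorphisms. Beyond these cases there are the topological mapping stacks of Noohi \cite{Noo} and the deformation theory of homomorphisms of C\'ardenas \cite{Car}, but we know of no general construction of a smooth structure.

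We give one for every separated source and every target. The source is a proper Lie groupoid $G\toto M$ with orbit space $X$. An \emph{atlas} $a$ determines a groupoid $G_K$, equivalent to $G$, which plays the role of a locally finite family of compact orbifold charts together with their transitions. A complete map is a homomorphism $G_K\to H$. Our main result is this.

\begin{theorem}\label{MainTheorem}
Let $0\le r\le\infty$, let $G$ be a proper Lie groupoid with an atlas $a$, and let $H$ be any Lie groupoid, not necessarily Hausdorff. Then the set $C^r_\star(a,H)$ of complete $C^r$ maps is a smooth split submanifold of the manifold $C^r(G_K,H)$ of all $C^r$ maps. Near $f$ it is modeled on the space $\DD^r(f^*TH)$ of compactly supported multiplicative $C^r$ sections of $f^*TH$. If $X$ is compact, this is a separable Banach space for $r<\infty$ and a separable \Frechet space for $r=\infty$. In general it is a strict inductive limit of such spaces.
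\end{theorem}

The dependence on the atlas disappears once isomorphisms of maps are taken into account.

\begin{theorem}\label{StackTheorem}
Let $r$, $G$ and $H$ be as above. The groupoid of generalized $C^r$ maps from $G$ to $H$ is equivalent to a Lie groupoid $\MM^r(G,H)$ whose objects and arrows form disjoint unions of the manifolds in theorem~\ref{MainTheorem}. Its Morita class depends only on those of $G$ and $H$. If $X$ is compact, it is a Banach ($r<\infty$) or \Frechet ($r=\infty$) Lie groupoid which presents the mapping stack $\Map^r(G,H)$.
\end{theorem}

For \'etale targets, which include orbifolds and leaf spaces of foliations, we obtain the following.

\begin{corollary}\label{EtaleCorollary}
If $H\toto N$ is \'etale, then $\MM^r(G,H)$ is \'etale, and $\DD^r(f^*TH)$ is the space of invariant $C^r$ sections of the pullback of $TN$ with compact support in $X$. If moreover $H$ is proper and $X$ is compact, then $\MM^r(G,H)$ is proper, and so defines a Banach or \Frechet orbifold.
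\end{corollary}

When $G$ and $H$ are orbifold groupoids, these invariant sections are the orbisections of the pullback tangent orbibundle. So the groupoid form of \cite[Theorem~1]{BB} is a special case, and it holds without compactness or effectiveness. We also recover the orbifold structure on $C^r$ maps from \cite{Che,CDL,Sug}. Sobolev maps are not considered here. For symmetries we have

\begin{corollary}\label{DiffCorollary}
Let $G\toto M$ be a proper Lie groupoid.
\begin{enumerate}
\item If $X$ is compact, the stack of self-equivalences of the stack $[M/G]$ is presented by an open subgroupoid of the \Frechet Lie groupoid $\MM^\infty(G,G)$.
\item If $M\to X$ is proper, the group $\Aut(G)$ of Lie groupoid automorphisms is a split Lie subgroup of $\Diff(G)$, modeled on the compactly supported multiplicative vector fields.
\end{enumerate}
\end{corollary}

Exponentiating a multiplicative section does not in general give a homomorphism (example~\ref{QuaternionExample}), so the classical charts need a correction. We obtain it from a nonlinear averaging operator. Such operators, and the fact that they square the error, go back to Grove, Karcher and Ruh \cite{GKR}, and were brought to groupoids by Zung \cite{Zun} and Trentinaglia \cite{Tre}; linear averaging is used in \cite{Hep,CS,CMS}. We do not iterate the operator. We rescale it and integrate its derivative with respect to the scale, as in the Moser-type arguments of \cite{CS,BLM}. The flow loses no derivatives, in the manner of Ebin and Marsden \cite{EM}, so one chart serves in every degree of differentiability. The flow also commutes with restriction to a smaller atlas, and for this reason theorem~\ref{StackTheorem} needs no Whitney extension operator.

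Smoothness in infinite dimensions is meant in the sense of the convenient calculus \cite{FK,KM}, which is the usual notion for Banach and \Frechet spaces. Our manifolds of maps are Hausdorff whenever $H$ is.

The sections are arranged as follows. Section~\ref{MapSection} defines complete and generalized maps, and section~\ref{TopologySection} describes the ambient function spaces. Section~\ref{DiffSection} proves corollary~\ref{DiffCorollary}, assuming the two theorems. Section~\ref{ExampleSection} shows that properness cannot be dropped. Section~\ref{TangentSection} introduces the model spaces, and section~\ref{ProofSection} proves theorem~\ref{MainTheorem}. Section~\ref{GroupoidSection} proves theorem~\ref{StackTheorem} and corollary~\ref{EtaleCorollary}. Three analytic lemmas are deferred to section~\ref{AnalysisSection}.

\section{Two Notions of Map}\label{MapSection}

Finite-dimensional manifolds are second countable and without boundary, and their components may differ in dimension. Only manifolds used as targets may fail to be Hausdorff. We refer to \cite{MM,Ler} for Lie groupoids and stacks.

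\subsection*{Groupoids and atlases}
A product $gh$ is defined when $s(g)=t(h)$, and $G^{(2)}$ is the manifold of composable pairs. We write $f_0$ for the map on objects of a homomorphism $f$. The groupoid $G\toto M$ is \emph{proper} if $G$ is Hausdorff and $(s,t):G\to M\times M$ is a proper map. Its orbit space $X$ is then locally compact, Hausdorff and second countable, and the projection $\pi:M\to X$ is open. We use the letter $\pi$ for all natural maps to $X$. Orbifolds correspond to proper \'etale groupoids.

\begin{definition}\label{AtlasDef}
An \emph{atlas} $a$ of $G$ is a submersion $M_a\to M$ together with an open set $U_a\subset M_a$, with closure $K_a$, such that $\pi:U_a\to X$ is onto and $\pi:K_a\to X$ is proper.
\end{definition}

The pullback $G^a=M_a\times_MG\times_MM_a$ is a proper Lie groupoid over $M_a$ with orbit space $X$. When $a$ is fixed we drop it from the notation, and write $G_U$ and $G_K$ for the full subgroupoids over $U$ and $K$. The maps from $G_K$ and $G_K^{(2)}$ to $X$ are proper. The disjoint union $a\sqcup b$ of two atlases is an atlas.

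Atlases can be taken as fine as we wish. Let $V\to M$ be a submersion, and consider a family of open subsets of $V$ whose images cover $X$. Choose countably many open sets $U_i$, each relatively compact in a member $V_i$ of the family, such that the sets $\pi(U_i)$ form a locally finite cover of $X$. Then $\bigsqcup U_i\subset\bigsqcup V_i$ is an atlas, which we call \emph{subordinate} to the family. If $X$ is compact, finitely many $U_i$ suffice.

If an open set $U$ of objects meets every orbit, the restriction of $t$ to $s^{-1}(U)$ is a surjective submersion. We call its smooth local sections \emph{connecting sections from $U$}. One passes through every arrow with source in $U$.

\subsection*{Complete maps}
The set $G_K$ may have a very irregular boundary, so we specify what differentiability means on it.

\begin{definition}\label{DomainDef}
A \emph{domain} is a closed subset $S$ of a manifold, together with an open subset $\Omega$ of that manifold contained in $S$. Let $T$ and $Q$ be manifolds. A continuous map $f(y,x)$ from an open subset of $T\times S$ to $Q$ is $C^{\infty,r}$ if, in local coordinates around each point and its image,
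\begin{enumerate}
\item all derivatives $\partial_y^\beta f$ exist and are continuous, and
\item the derivatives $\partial_x^\alpha\partial_y^\beta f$ with $|\alpha|\le r$ exist over $\Omega$ and extend continuously over $\overline\Omega$.
\end{enumerate}
When $T$ is a point we say that $f$ is $C^r$. For a map defined on an open subset of a $C^r$ vector bundle over $S$, the fiber coordinates are counted among the variables $y$.
\end{definition}

By the chain rule, $f'(f(y,x),x)$ is $C^{\infty,r}$ if $f$ and $f'$ are. The class is also preserved by substituting for $x$ a smooth map which respects the closed and open parts of the domains. Our domains are $(K,U)$, $(G_K,G_U)$ and $(G_K^{(2)},G_U^{(2)})$.

\begin{definition}
A \emph{complete $C^r$ map} on the atlas $a$ is a $C^r$ map $f:G_K\to H$ which is a homomorphism of groupoids. The set of these is $C^r_\star(a,H)$.
\end{definition}

For an atlas of orbifold charts, $f_0$ is the family of local lifts, and the restrictions of $f$ to the isotropy groups are the homomorphisms $\Theta_{f,x}$ of \cite{BB}. In addition, $f$ records the images of the transitions between charts. The germwise definition in \cite{BB} omits this information, but the pullback bundle depends on it. Compare the comments in the introduction of \cite{RV}.

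\begin{example}\label{MoebiusExample}
Consider the constant map $0$ from $\R/2\pi\Z$ to $\R/\Z_2$. All its local lifts vanish and all its isotropy homomorphisms are trivial. It is nevertheless covered by two nonisomorphic groupoid homomorphisms, one for each double cover of the circle. The pullback of the tangent orbibundle is trivial for the first and is the M\"obius bundle for the second. The maps $x\mapsto\varepsilon$ deform the first, and the maps $x\mapsto\varepsilon|\sin(x/2)|$ deform the second.
\end{example}

\subsection*{Generalized maps}
We use the cocycle description of Hilsum--Skandalis maps.

\begin{definition}\label{GeneralizedDef}
A \emph{family of generalized $C^r$ maps} over a manifold $T$ consists of a submersion $V\to M$, an open set $O\subset T\times V$ which maps onto $T\times X$, and a $C^{\infty,r}$ homomorphism $f$ to $H$ from the pullback of the groupoid $T\times G$ to $O$. An \emph{isomorphism} from $(O',f')$ to $(O,f)$ is such a homomorphism $F$ over $O\sqcup O'$ which restricts to $f$ and $f'$.
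\end{definition}

If $F'$ is an isomorphism from $(O'',f'')$ to $(O',f')$, the composite is determined on arrows $g$ from $O''$ to $O$ by
\begin{equation}\label{Composition}
(F\cdot F')(g)=F(h)\,F'(h^{-1}g).
\end{equation}
Here $h$ is any arrow from a point of $O'$ to $t(g)$; the choice does not matter because $F$ and $F'$ agree over $O'$. The families form a stack $\Map^r(G,H)$ on the site of manifolds. For $r=\infty$ it is the usual mapping stack $T\mapsto\operatorname{Hom}(T\times[M/G],[N/H])$. A Lie groupoid $\MM$ \emph{presents} a stack if that stack is the stackification of $T\mapsto C^\infty(T,\MM)$.

A $C^{\infty,r}$ family of complete maps gives a family of generalized maps by restriction to $O=T\times U$. No isomorphisms are gained in this way:

\begin{lemma}\label{ExtensionLemma}
Let $f$ and $f'$ be $C^{\infty,r}$ families of complete maps on atlases $a$ and $b$. Every isomorphism $F$ between the associated generalized maps extends uniquely to a $C^{\infty,r}$ family of complete maps on $a\sqcup b$ which restricts to $f$ and $f'$.
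\end{lemma}

\begin{proof}
We suppress the parameter. For an arrow $g$ from $K_b$ to $K_a$, choose arrows $h$ from $U_a$ to $t(g)$ and $k$ from $U_b$ to $s(g)$. We are forced to put
\begin{equation}\label{Extension}
F(g)=f(h)\,F(h^{-1}gk)\,f'(k)^{-1},\qquad F(g^{-1})=F(g)^{-1}.
\end{equation}
Since $F$ is a homomorphism over $U_a\sqcup U_b$, this does not depend on $h$ and $k$, and it defines a homomorphism. Locally we may take $h$ and $k$ to be connecting sections evaluated at $t(g)$ and $s(g)$. All three factors are then $C^{\infty,r}$.
\end{proof}

\section{The Ambient Function Spaces}\label{TopologySection}

Let $E$ be a $C^r$ vector bundle over a domain $S$, with a continuous Euclidean norm, and let $L\subset S$ be compact. For $j\le r$, let $\Gamma^j_L(E)$ be the space of $C^j$ sections which vanish off $L$. Cover $L$ by the interiors in $S$ of finitely many compact sets $S_i$, each in a coordinate patch which trivializes $E$. For finite $j$, the map
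\[
u\longmapsto\bigl(u|_{S_i},\ \partial^\alpha u|_{S_i\cap\overline\Omega}\bigr)_{i,\,|\alpha|\le j}
\]
identifies $\Gamma^j_L(E)$ with a closed subspace of a finite product of spaces of continuous functions on compact metric spaces. It is thus a separable Banach space, with a norm $\|\cdot\|_j$; we take $\|u\|_0=\sup|u|$. The intersection $\Gamma^\infty_L(E)$ is a separable \Frechet space.

The space $\Gamma^r(E)$ of compactly supported sections is the strict inductive limit of the steps $\Gamma^r_L(E)$. Every bounded set lies in a step, so a smooth curve lies locally in a step. We use the $c^\infty$-topology of \cite{KM}. Then a subset is open, and a map on an open subset is smooth, exactly when this is so on every step.

A \emph{split submanifold} is given in suitable charts by a complemented subspace. A \emph{submersion} is given in suitable charts by a continuous linear map with a continuous linear right inverse. Fiber products along submersions are manifolds, whose smooth curves are the compatible pairs of smooth curves.

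\begin{definition}
A \emph{local addition along} a $C^r$ map $f:S\to Q$ is a $C^{\infty,r}$ map $(x,v)\mapsto e_x(v)$ from an open neighborhood of the zero section of $f^*TQ$ to $Q$ with the following properties: $e_x(0)=f(x)$, the derivative $De_x(0)$ is the identity, and $(x,v)\mapsto(x,e_x(v))$ is a homeomorphism onto an open subset of $S\times Q$ with $C^{\infty,r}$ inverse.
\end{definition}

The next lemma is a form of the construction behind the Stacey--Roberts lemma (see \cite{RV,AGS}). Its proof uses no metric on $Q$, which may be non-Hausdorff.

\begin{lemma}\label{AdditionLemma}
Let $p:Q\to Q'$ be a submersion, $f:S\to Q$ a $C^r$ map, and $e'$ a local addition along $p\circ f$. There is a local addition $e$ along $f$ with $p(e_x(v))=e'_x(dp\,v)$. In particular, taking $Q'$ to be a point, local additions exist.
\end{lemma}

\begin{proof}
Cover $S$ by open sets, each of which $f$ sends into a coordinate patch where $p(y,z)=y$. Over the $i$th of these put
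\[
\ell_i(x,(y,z))=\bigl((e'_x)^{-1}(y),\ z-z(f(x))\bigr)\in T_{f(x)}Q.
\]
This is defined on an open subset $W_i$ of $S\times Q$. Let $\{\chi_i\}$ be a subordinate locally finite smooth partition of unity. The pairs $(x,q)$ which lie in $W_i$ whenever $x\in\supp\chi_i$ form an open neighborhood of the graph of $f$, and on it $\ell=\sum\chi_i\ell_i$ is $C^{\infty,r}$. Along the graph, $\ell$ vanishes and $D_q\ell$ is the identity. Moreover $dp\,\ell(x,q)=(e'_x)^{-1}(p(q))$.

By the inverse function theorem with parameters, $(x,q)\mapsto(x,\ell(x,q))$ is a local homeomorphism from a smaller neighborhood of the graph to $f^*TQ$. Implicit differentiation shows that its local inverses are $C^{\infty,r}$. The graph is a section of this local homeomorphism over the zero section. A section of a sheaf over a closed subset of a paracompact space extends to a neighborhood \cite[II.3.3]{God}, and a section of a local homeomorphism over an open set is an open embedding. The extension is the required map $(x,v)\mapsto(x,e_x(v))$.
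\end{proof}

\begin{proposition}\label{AmbientManifold}
The charts $u\mapsto e\circ u$, defined on the sections $u\in\Gamma^r(f^*TQ)$ with values in the domain of $e$, make $C^r(S,Q)$ a smooth manifold. A map from a finite-dimensional manifold $T$ to $C^r(S,Q)$ is smooth if and only if it is $C^{\infty,r}$ on $T\times S$ and, locally in $T$, is independent of the parameter off a compact subset of $S$.
\end{proposition}

\begin{proof}
If the charts at $f$ and $f'$ overlap, then $f=f'$ off a compact set. The transition is composition with the $C^{\infty,r}$ map $(e'_x)^{-1}e_x$, which preserves the zero section off that set. It is smooth, with open domain, by lemma~\ref{OmegaLemma}. A family of the stated kind remains locally in one chart, by compactness. The second assertion therefore follows from lemma~\ref{ExponentialLaw}.
\end{proof}

If $Q$ is Hausdorff, so is $C^r(S,Q)$, because evaluations are continuous. If $S$ is also compact, the topology is the metrizable topology of uniform convergence of the maps and their derivatives of order at most $r$.

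\section{Applications to Groups of Symmetries}\label{DiffSection}

In this section we assume theorems~\ref{MainTheorem} and~\ref{StackTheorem}. The main point is that invertibility is an open condition.

\begin{proposition}\label{OpenProposition}
Let $X$ be compact and let $H\toto N$ be proper. The complete maps whose restriction to $G_U$ is a Morita equivalence form an open subset of $C^\infty_\star(a,H)$.
\end{proposition}

\begin{proof}
For a complete map $f$, put $Z=\{(x,\eta)\in U\times H\mid f_0(x)=t(\eta)\}$ and $q(x,\eta)=s(\eta)$. The groupoid $G_U$ acts on $Z$ by $g(x,\eta)=(t(g),f(g)\eta)$. The map $f$ is an equivalence exactly when $q$ is a surjective submersion and
\[
\alpha:G_U\times_UZ\to Z\times_NZ,\qquad\alpha(g,z)=(gz,z),
\]
is a diffeomorphism \cite[Lemma~3.34]{Ler}.

Call $f$ \emph{regular} at $z=(x,\eta)$ if $q$ is a submersion at $z$ and $\alpha$ is a local diffeomorphism at $(1_x,z)$. Let $A$ and $A'$ be the kernels of $ds$ along the units of $G_U$ and $H$. By right translation, regularity means exactness of
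\[
0\longrightarrow A_x\xrightarrow{(dt,\,df)}T_xU\oplus A'_{f_0(x)}\xrightarrow{df_0-dt}T_{f_0(x)}N\longrightarrow0 .
\]
This is a complex for every homomorphism, so exactness is an open condition on $(f,x)$. Regularity is constant along orbits, because local bisections of $G_U$ act on $Z$ by local diffeomorphisms which preserve $q$ and intertwine $\alpha$. Choose a compact set $K'\subset U$ meeting every orbit. Testing on $K'$, we see that the everywhere regular maps form an open set, which contains the equivalences. For such maps, right translation shows that $\alpha$ is a local diffeomorphism everywhere.

It remains to consider a smooth curve $f_\tau$ of everywhere regular maps, defined on an open interval $I$, and to show that all $f_\tau$ are equivalences if one is. Form $Z$, $q:Z\to I\times N$ and $\alpha$ for the whole family. Then $q$ is a submersion, and $\alpha$ is a local diffeomorphism which is proper because $G_U$ is. The cardinality of the fibers of $\alpha$ is therefore locally constant. Let $B\subset Z\times_{I\times N}Z$ be the set where it differs from $1$. This set is open, closed, and invariant under the action on either factor.

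The subset $Z'\subset Z$ where $x\in K'$ meets every orbit, and $q|_{Z'}$ is proper because $H$ is. Hence $q(Z)=q(Z')$ is open and closed. So is the image of $B$ in $I\times N$, which equals the image of $B\cap(Z'\times Z')$. The difference $Y$ of these two images is open and closed, and $f_\tau$ is an equivalence exactly when $\{\tau\}\times N\subset Y$. Since $I$ is connected, this does not depend on $\tau$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{DiffCorollary}]
By proposition~\ref{OpenProposition}, the equivalences form an invariant open set of objects of $\MM^\infty(G,G)$. The full subgroupoid on this set presents the stack of families all of whose members are equivalences. These are the invertible families, since the conditions on $q$ and $\alpha$ can be checked fiber by fiber over the parameter space. This proves (1).

For (2), the choice $U=K=M$ is an atlas. By \cite[Theorem~43.1]{KM}, $\Diff(G)$ is open in $C^\infty(G,G)$ and is a Lie group. By theorem~\ref{MainTheorem}, its subgroup $\Aut(G)=\Diff(G)\cap C^\infty_\star(a,G)$ is a split submanifold, modeled at the identity on $\DD^\infty(TG)$.
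\end{proof}

\section{Why the Source Is Assumed Proper}\label{ExampleSection}

Homomorphisms and generalized maps make sense for any Lie groupoid $G$. The following example shows that our theorems do not extend to that generality, even if the orbit space is a point, and even if all isotropy groups are trivial.

\begin{example}
Let $G=\Z\ltimes M$, where $M$ is either a point or a circle with an irrational rotation. Let $H=\Z\ltimes\R$, where the generator acts by an increasing diffeomorphism $\varphi$ with fixed set $J=[0,1]$. The homomorphisms of the form $(n,x)\mapsto(n,f_0(x))$ are open among all homomorphisms in the compact-open topology. For these, $f_0$ is equivariant, so its maximum value is fixed by $\varphi$. The set where the maximum is attained is closed and invariant, hence is all of $M$. So these homomorphisms form a copy of $J$, which is not a manifold without boundary.

Passing to stacks does not help. A map to $[\R/\Z]$ is a principal $\Z$-bundle with an equivariant function, and the isomorphism class of the bundle is locally constant in families. Thus $\Map^r(G,H)$ has an open substack $[J/\Z]$, where $\Z$ acts trivially and a map to $J$ is smooth when it is smooth into $\R$. Suppose that a \Frechet Lie groupoid $W_1\toto W_0$ presented this substack, and let $p:W_0\to J$ be the induced smooth invariant function. Lift the curve $\tau\mapsto\tau^2$, near $0$, to a curve $\gamma$ in $W_0$, and put $w=\gamma(0)$. There is a smooth curve $\eta$ of arrows from $\gamma(-\tau)$ to $\gamma(\tau)$ with $\eta(0)=1_w$. The vector
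\[
v=\eta'(0)+\tfrac{d}{d\tau}\big|_{0}1_{\gamma(\tau)}
\]
satisfies $ds\,v=0$ and $dt\,v=2\gamma'(0)$. As $s$ is a submersion, $v$ is the velocity of a curve in $s^{-1}(w)$. The image $\beta$ of this curve under $t$ has $p\circ\beta=0$. Since $p$ has a minimum at $w$, its second derivative along a curve through $w$ is a quadratic form in the velocity. We reach the contradiction $0=(p\circ\beta)''(0)=4(p\circ\gamma)''(0)=8$.
\end{example}

\section{The Tangent Groupoid, Pullbacks and Multiplicative Sections}\label{TangentSection}

Differentiating the structure maps of $H\toto N$ gives the \emph{tangent groupoid} $TH\toto TN$, whose structure maps are fiberwise linear. For a complete $C^r$ map $f$, the pullback $f^*TH$ is a $C^r$ vector bundle over $G_K$.

\begin{definition}
A section $u$ of $f^*TH$ is \emph{multiplicative} if it is a homomorphism $G_K\to TH$. The multiplicative sections in $\Gamma^r(f^*TH)$ form a closed linear subspace, denoted $\DD^r(f^*TH)$.
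\end{definition}

The assertions of theorem~\ref{MainTheorem} about the type of this space follow from section~\ref{TopologySection}, since $G_K$ is compact when $X$ is.

\begin{proposition}\label{EtaleSections}
If $H$ is \'etale, then $u\mapsto u_0|_U$ identifies $\DD^r(f^*TH)$ with the space of $G_U$-invariant $C^r$ sections of $f_0^*TN$ over $U$ which vanish off the preimage of a compact subset of $X$.
\end{proposition}

\begin{proof}
Here $ds$ is invertible and $TH$ is the action groupoid of $H$ on $TN$. A multiplicative section is therefore the same as a section $u_0$ over $K$ with $u_0(t(g))=f(g)\cdot u_0(s(g))$. An invariant $C^r$ section over $U$ has a unique invariant extension to $K$. It is $C^r$, being given locally by $u_0(x)=f(h(x))\cdot u_0(s(h(x)))$ for a connecting section $h$.
\end{proof}

For an orbifold target, the exponential map of an invariant metric takes small orbisections to complete maps, and this gives the charts of \cite{BB}. For other targets the procedure fails, even when a bi-invariant metric exists.

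\begin{example}\label{QuaternionExample}
Let $f$ be the inclusion of the complex cube roots of unity in the group $H$ of unit quaternions. Put $z(g)=\varepsilon(\mathbf j-g\mathbf jg^{-1})$. The section $u(g)=z(g)g$ is multiplicative, as it is the derivative of a curve of conjugates of $f$. For $g\ne1$, its exponential $\exp(z(g))g$ has real part $-\frac12\cos|z(g)|$. For small $\varepsilon\ne0$ this is not a cube root of unity.
\end{example}

\section{The averaging flow and proof of Theorem~\ref{MainTheorem}}\label{ProofSection}

We fix the atlas, write $G\toto M$ for $G^a\toto M_a$, and fix a complete $C^r$ map $f$. Put $E=f^*TH$.

\subsection*{A Haar system}
Left translation of a smooth positive density on $\ker dt|_M$ gives a left invariant smooth family of densities $\lambda^x$ on the fibers $t^{-1}(x)$. Choose a smooth function $c\ge0$ on $M$, with support in $U$, which vanishes identically on no orbit. A sum of bump functions whose supports have locally finite images in $X$ will do. Since $G$ and $\pi|_K$ are proper, $t$ is proper on $s^{-1}(\supp c)$. Normalizing $(c\circ s)\lambda^x$ thus gives a smooth family of compactly supported probability densities $\mu^x$. Left multiplication by $h$ carries $\mu^{s(h)}$ to $\mu^{t(h)}$.

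For a section $w$ of $\pr_1^*E$ over $G_K^{(2)}$, define
\[
(\Av w)(g)=\int w(g,h)\,d\mu^{s(g)}(h)\in E_g .
\]
The integration takes place in the open set of pairs with $s(h)\in U$. On this set $\pr_1$ is a submersion, and $(g,h)$ lies in $G_K^{(2)}$, respectively $G_U^{(2)}$, exactly when $g$ lies in $G_K$, respectively $G_U$. After introducing a partition of unity and product coordinates, we may therefore differentiate under the integral sign. So for each compact $L\subset X$, the operator $\Av$ preserves the property of vanishing off $\pi^{-1}(L)$, and on such sections it is bounded in every finite $C^j$ norm, $j\le r$. Also $\Av(\pr_1^*u)=u$ and $\|\Av w\|_0\le\|w\|_0$.

\subsection*{Division in a chart}
By lemma~\ref{AdditionLemma}, there are local additions $e^0$ along $f_0$ and $e$ along $f$ such that
\begin{equation}\label{SourceCompatible}
s(e_g(v))=e^0_{s(g)}(ds\,v).
\end{equation}
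Let $D$ be the $C^r$ vector bundle over $G_K^{(2)}$ with fibers
\[
D_{g,h}=\{(v,w)\in E_{gh}\oplus E_h\mid ds\,v=ds\,w\},
\]
normed by $\max(|v|,|w|)$. By \eqref{SourceCompatible}, and because $f(gh)f(h)^{-1}=f(g)$, the formula
\[
\theta_{g,h}(v,w)=e_g^{-1}\bigl(e_{gh}(v)\,e_h(w)^{-1}\bigr)
\]
defines a $C^{\infty,r}$ map from a neighborhood of the zero section of $D$ to $\pr_1^*E$, with $\theta(0)=0$. We rescale it by setting
\[
\theta^\tau(y)=\tau^{-1}\theta(\tau y)=\int_0^1D\theta(\sigma\tau y)\,y\,d\sigma ,
\]
where $D\theta$ is the fiber derivative. The integral shows that this is $C^{\infty,r}$, with $\tau$ among the smooth variables, also at $\tau=0$. The linear map $\theta^0(v,w)=vw^{-1}$ is division in $TH$.

Since $G_K$ and $G_K^{(2)}$ are proper over $X$, we can choose continuous functions $0<\delta\le\delta'$ on $X$ with the following properties. The maps $e$ and $\theta$ are defined on all vectors of norm at most $\delta'$, and $|\theta^\tau(y)|<\delta'$ whenever $|y|\le\delta$ and $0\le\tau\le1$. From now on $\tau\in[0,1]$.

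We need two identities. The first is that
\begin{equation}\label{FirstIdentity}
ds\,\theta^\tau_{g,h}(v,w)\quad\text{depends only on }\tau,\ h\text{ and }w.
\end{equation}
The second concerns a composable triple $(g,h,k)$ and vectors $v\in E_{ghk}$, $w\in E_{hk}$, $z\in E_k$ of norm at most $\delta$ with the same image under $ds$. It reads
\begin{equation}\label{SecondIdentity}
\theta^\tau_{g,h}\bigl(\theta^\tau_{gh,k}(v,z),\,\theta^\tau_{h,k}(w,z)\bigr)=\theta^\tau_{g,hk}(v,w),
\end{equation}
where the left side is defined because of \eqref{FirstIdentity}. For $\tau=1$, the first follows from $e^0_{t(h)}(ds\,\theta_{g,h}(v,w))=t(e_h(w))$, and the second is the identity $(\alpha\gamma^{-1})(\beta\gamma^{-1})^{-1}=\alpha\beta^{-1}$ in $H$. They follow for $\tau>0$ by scaling, and for $\tau=0$ by continuity.

\subsection*{The averaging operator}
For $j\le r$, let $\BB^j\subset\Gamma^j(E)$ be the closed subspace of sections for which $ds\,u(g)$ depends only on $s(g)$. For compact $L\subset X$, let $\BB^j_L$ consist of those which vanish off $\pi^{-1}(L)$. Let $\UU\subset\UU'$ be the convex open subsets of $\BB^0$ defined by $|u|<\delta$ and $|u|<\delta'$. For $u\in\UU'$ put
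\begin{gather*}
W_\tau(u)(g,h)=\theta^\tau_{g,h}\bigl(u(gh),u(h)\bigr),\\
R_\tau(u)=W_\tau(u)-\pr_1^*u,\qquad\Phi_\tau(u)=\Av W_\tau(u).
\end{gather*}
By \eqref{FirstIdentity}, $\Phi_\tau(u)$ lies in $\BB^0$. Since $\delta'$ is constant on orbits, $\Phi_\tau(\UU)\subset\UU'$. By lemma~\ref{OmegaLemma}, the three maps are smooth in $(\tau,u)$, with values in $C^j$ sections, on every $\UU'\cap\BB^j_L$.

The section $R_\tau(u)$ measures the failure of multiplicativity. Indeed, for $u\in\Gamma^0(E)$ with $|u|<\delta$, equation \eqref{SourceCompatible} and the definition of $\theta$ give
\begin{equation}\label{Endpoints}
\begin{aligned}
e\circ u\text{ is a homomorphism}&\iff u\in\BB^0\text{ and }R_1(u)=0,\\
u\text{ is multiplicative}&\iff u\in\BB^0\text{ and }R_0(u)=0.
\end{aligned}
\end{equation}

In the next two lemmas $L$ is fixed, $\|\cdot\|$ is the supremum norm, and $C$ denotes constants independent of $\tau$ and $u$. Every derivative of $\theta^\tau(y)$ in $(\tau,y)$ is bounded on the compact set where $|y|\le\delta'$ and $\pi(y)\in L$. Consequently $R$ and $\Phi$ and each of their derivatives in $(\tau,u)$ are bounded on $[0,1]\times(\UU'\cap\BB^0_L)$.

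\begin{lemma}\label{QuadraticLemma}
For $u\in\UU\cap\BB^0_L$ we have
\[
\|\Phi_\tau(u)-u\|\le\|R_\tau(u)\|,\qquad\|R_\tau(\Phi_\tau(u))\|\le C\|R_\tau(u)\|^2 .
\]
Moreover, $\Phi_0$ extends to a continuous linear projection $P$ of $\BB^r$ onto $\DD^r(f^*TH)$.
\end{lemma}

\begin{proof}
The first inequality holds because $\Phi_\tau(u)-u=\Av R_\tau(u)$. Write $W=W_\tau(u)$ and $\hat u=\Phi_\tau(u)$, and fix $(g,h)$. For $k$ in the support of $\mu^{s(h)}$ let
\[
Y(k)=\bigl(W(gh,k),W(h,k)\bigr)\in D_{g,h}.
\]
The mean of $Y$ is $\overline Y=(\hat u(gh),\hat u(h))$. Each $Y(k)$ is within $\|R_\tau(u)\|$ of $(u(gh),u(h))$, so $|Y(k)-\overline Y|\le2\|R_\tau(u)\|$. By \eqref{SecondIdentity}, $\theta^\tau_{g,h}(Y(k))=W(g,hk)$. By invariance of $\mu$, the mean of this over $k$ is $\hat u(g)$. Therefore
\[
R_\tau(\hat u)(g,h)=\theta^\tau_{g,h}(\overline Y)-\int\theta^\tau_{g,h}(Y(k))\,d\mu^{s(h)}(k).
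\]
Expand $\theta^\tau_{g,h}$ around $\overline Y$ in the convex ball of radius $\delta'$. The linear term has mean zero, and the remainder gives the second inequality.

For $\tau=0$ all the maps are linear, so they are defined on all of $\BB^r$, and the last display gives $R_0\circ\Phi_0=0$. Since $\Phi_0$ is the identity on $\ker R_0=\DD^r(f^*TH)$, it is a projection onto this space.
\end{proof}

\subsection*{The flow}
On $\UU$ we consider the time-dependent vector field
\[
\xi_\tau(u)=\frac{\partial}{\partial\tau}\Phi_\tau(u).
\]

\begin{lemma}\label{InvarianceLemma}
Let $u_\tau$, $0\le\tau\le1$, be a solution of $\dot u_\tau=\xi_\tau(u_\tau)$ in $\UU\cap\BB^0_L$. If $R_\tau(u_\tau)$ vanishes for one value of $\tau$, it vanishes for all.
\end{lemma}

\begin{proof}
Fix $\tau$ and $u\in\UU\cap\BB^0_L$. Put $d=\|R_\tau(u)\|$ and $\kappa(\sigma)=R_\sigma(\Phi_\sigma(u))$ for $\sigma\in[0,1]$. We have $\|\kappa''\|\le C$. We also have $\|R_\sigma(u)\|\le d+C|\sigma-\tau|$, so lemma~\ref{QuadraticLemma} gives $\|\kappa(\sigma)\|\le C(d+|\sigma-\tau|)^2$. By Taylor's formula,
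\[
|\sigma-\tau|\,\|\kappa'(\tau)\|\le\|\kappa(\sigma)\|+\|\kappa(\tau)\|+C|\sigma-\tau|^2\le C(d+|\sigma-\tau|)^2 .
\]
Let $d_0>0$ be a uniform upper bound for $d$. If $d>0$, choose $\sigma\in[0,1]$ with $|\sigma-\tau|=d/(2d_0)$. If $d=0$, let $\sigma$ tend to $\tau$. In either case $\|\kappa'(\tau)\|\le Cd$.

Now
\[
\kappa'(\tau)=(\partial_\tau R_\tau)(\Phi_\tau(u))+DR_\tau(\Phi_\tau(u))\,\xi_\tau(u).
\]
Since $\|\Phi_\tau(u)-u\|\le d$, replacing $\Phi_\tau(u)$ by $u$ changes the right side by at most $Cd$. Hence
\[
\|(\partial_\tau R_\tau)(u)+DR_\tau(u)\,\xi_\tau(u)\|\le C\|R_\tau(u)\| .
\]
Along a solution this says that $\|\frac{d}{d\tau}R_\tau(u_\tau)\|\le C\|R_\tau(u_\tau)\|$. Gronwall's inequality, applied in both directions of time, finishes the proof.
\end{proof}

\subsection*{The submanifold chart}

\begin{proof}[Proof of theorem~\ref{MainTheorem}]
The field $\xi_\tau$ is the composite of the linear map which sends $u$ to the section $(u(gh),u(h))$ of $D$, composition with $\partial_\tau\theta^\tau$, and $\Av$. The first and last of these are bounded in each $C^j$ norm. By lemma~\ref{OmegaLemma}, $\xi$ therefore satisfies the hypotheses of lemma~\ref{FlowLemma} on the spaces $\BB^j_L$, for every compact $L\subset X$.

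Let $\NN_0$ and $\NN_1$ be the sets of initial and final values of those solutions in $\UU$ which exist for $0\le\tau\le1$ in some $\BB^0_L$. Let $\psi:\NN_0\to\NN_1$ be the time-one map. The field is tangent to each closed subspace $\BB^0_L$. By uniqueness, a solution which starts or ends in one of these stays in it. Lemma~\ref{FlowLemma}, applied for each $L$, now shows that
\[
\psi:\NN_0\cap\BB^r\longrightarrow\NN_1\cap\BB^r
\]
is a diffeomorphism of open subsets of $\BB^r$. Since $\partial_\tau\theta^\tau$ vanishes to second order on the zero section, $\psi(0)=0$ and $D\psi(0)$ is the identity. By lemma~\ref{InvarianceLemma}, $R_0(u)=0$ if and only if $R_1(\psi(u))=0$.

Choose a $C^r$ bundle map $\nu$ which is a right inverse of $ds:E\to s^*f_0^*TN$. Sending $u$ to the section
\[
g\longmapsto u(g)-\nu_g\bigl(ds\,u(g)-ds\,u(1_{s(g)})\bigr)
\]
is a continuous projection of $\Gamma^r(E)$ onto $\BB^r$. Let $\BB'$ be its kernel. Then
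\[
(u,u')\longmapsto e\circ(\psi(u)+u')
\]
is a chart of $C^r(G_K,H)$ centered at $f$, defined on the open subset of $\BB^r\oplus\BB'$ where $u\in\NN_0$ and $|\psi(u)+u'|<\delta$. By \eqref{Endpoints}, its value is a homomorphism exactly when $u'=0$ and $u\in\DD^r(f^*TH)$. This subspace is complemented by lemma~\ref{QuadraticLemma}.
\end{proof}

\section{Building the Mapping Groupoid}\label{GroupoidSection}

The charts $u\mapsto e\circ\psi(u)$ of $C^r_\star(a,H)$ can be chosen so that the natural maps between these manifolds become linear.

\begin{proposition}\label{SubmersionProposition}
Let $a$ and $b$ be atlases of $G$.
\begin{enumerate}
\item Restriction $C^r_\star(a\sqcup b,H)\to C^r_\star(a,H)$ is a submersion. It is a local diffeomorphism if $H$ is \'etale.
\item Let $p:H\to H'$ be a homomorphism such that $p_0:N\to N'$ and $(p,s):H\to H'\times_{N'}N$ are submersions. Then $p_*:C^r_\star(a,H)\to C^r_\star(a,H')$ is a submersion.
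\end{enumerate}
\end{proposition}

\begin{proof}
(1) Carry out section~\ref{ProofSection} at a complete map $F$ on $a\sqcup b$, choosing the function $c$ with support in $U_a$. For $x\in M_a$, the density $\mu^x$ is then supported in $G^a$. So all the choices restrict to choices for $f=F|_a$. Restriction of sections, which we call $\rho$, commutes with $\Phi_\tau$, and hence with $P$, $\xi_\tau$ and $\psi$. In the resulting charts our map is the linear map
\[
\rho:\DD^r(F^*TH)\to\DD^r(f^*TH).
\]
Given $z\in\DD^r(f^*TH)$, define $\tilde z(g)$ to be $z(g)$ for arrows from $K_a$ to $K_a$, to be $\nu_g(ds\,z(1_{s(g)}))$ for arrows from $K_a$ to $K_b$, and to be $0$ for arrows with source in $K_b$. These three sets of arrows are open and closed, so $\tilde z\in\BB^r$. Since $\rho P\tilde z=Pz=z$, the map $z\mapsto P\tilde z$ is a continuous linear right inverse of $\rho$. If $H$ is \'etale, $\rho$ is also injective by proposition~\ref{EtaleSections}, because $U_a$ meets every orbit.

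(2) Let $f$ be a complete map to $H$ and put $f'=p\circ f$. Choose local additions $e'^{\,0}$ and $e'$ for $f'$ as in \eqref{SourceCompatible}. By lemma~\ref{AdditionLemma}, lift $e'^{\,0}$ through $p_0$ to a local addition $e^0$. The pair $(e',e^0)$ is a local addition in $H'\times_{N'}N$, which we lift through $(p,s)$ to a local addition $e$ along $f$. Use the same Haar system for $f$ and $f'$, and take the function $\delta$ for $f$ so small that $dp$ carries the set $\UU$ for $f$ into the one for $f'$.

As $p$ is a homomorphism, $dp$ intertwines the two maps $\theta$, and hence $\Phi_\tau$, $P$ and $\psi$. So $p_*$ is given in charts by $dp$. For a multiplicative section $z$ along $f'$, lift $z_0$ to a section $w$ of $f_0^*TN$ by a $C^r$ splitting of $dp_0$. Then lift $(z,w\circ s)$ to a section $\tilde z\in\BB^r$ by a $C^r$ splitting of $d(p,s)$. Again $z\mapsto P\tilde z$ is a right inverse.
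\end{proof}

Let $a$ and $b$ run through a set of representatives of the isomorphism classes of atlases. We define $\MM=\MM^r(G,H)$ by
\[
\MM_0=\bigsqcup_aC^r_\star(a,H),\qquad\MM_1=\bigsqcup_{a,b}C^r_\star(a\sqcup b,H).
\]
The target and source of an arrow are its restrictions to $a$ and $b$. The unit is pullback along the folding map $a\sqcup a\to a$, inversion exchanges the summands, and composition is given by \eqref{Composition}.

\begin{proof}[Proof of theorem~\ref{StackTheorem}]
The sets $\MM_0$ and $\MM_1$ are manifolds by theorem~\ref{MainTheorem}, and their smooth families are described by proposition~\ref{AmbientManifold}. Source and target are submersions by proposition~\ref{SubmersionProposition}. The unit and inversion plainly take smooth curves to smooth curves. For composition, take $h$ in \eqref{Composition} to be a connecting section from the open part of the middle atlas, evaluated at $t(g)$. This shows that the composite of two $C^{\infty,r}$ families is $C^{\infty,r}$. If both are constant in the parameter off $\pi^{-1}(L)$, so is the composite. Thus $\MM$ is a Lie groupoid.

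Suppose now that $X$ is compact or that $T$ is a point. Smooth maps $T\to C^r_\star(a,H)$ are then exactly the $C^{\infty,r}$ families of complete maps. By lemma~\ref{ExtensionLemma}, restriction to the open parts of the atlases is a fully faithful functor
\[
C^\infty(T,\MM)\longrightarrow\Map^r(G,H)(T),
\]
and it is natural in $T$. Let $(O,f)$ be a family of generalized maps, and let $y\in T$. Consider the open sets $V'\subset V$ such that $T'\times V'\subset O$ for some neighborhood $T'$ of $y$. Their images cover $X$. Choose a subordinate atlas, with finitely many pieces if $X$ is compact. One neighborhood $T'$ then serves for all pieces, and over $T'$ the pullback of $f$ is a family of complete maps isomorphic to $(O,f)$. So the functor is locally essentially surjective. This proves the asserted equivalence of groupoids and, for compact $X$, that $\MM$ presents $\Map^r(G,H)$.

Morita equivalence is generated by pullbacks along surjective submersions of the object manifolds, so two cases remain. In each we exhibit a smooth functor which is a submersion on objects, meets every orbit, and identifies its manifold of arrows with the pullback of the arrows of its target. Such a functor is a Morita equivalence.

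Let $G'$ be the pullback of $G$ along $M'\to M$. An atlas of $G'$ is an atlas of $G$ with the same groupoid $G_K$. This gives a functor $\MM^r(G',H)\to\MM^r(G,H)$ which is a diffeomorphism from each summand onto a summand, and is fully faithful. It meets every orbit, since a complete map on $a$ is isomorphic to its pullback to an atlas subordinate to $U_a\times_MM'$.

Let $p:H\to H'$ be the pullback along $N\to N'$. By proposition~\ref{SubmersionProposition}, $p_*$ is a submersion on objects. Lifting a homomorphism through $p$, or a smooth family of them, amounts to lifting the map on objects. So the arrows of $\MM^r(G,H)$ are the pullback of those of $\MM^r(G,H')$. Finally, a complete map to $H'$ lifts after pullback to an atlas subordinate to $U_a\times_{N'}N$.
\end{proof}

\begin{proof}[Proof of corollary~\ref{EtaleCorollary}]
The first sentence follows from propositions~\ref{EtaleSections} and~\ref{SubmersionProposition}. Let $H$ be proper and \'etale, and let $X$ be compact. Suppose that the restrictions $f_n$ and $f'_n$ of $F_n\in C^r_\star(a\sqcup b,H)$ converge to $f$ and $f'$. The spaces are metrizable, so it suffices to find a convergent subsequence of $F_n$.

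Let $g_1$ be an arrow from $U_b$ to $U_a$. The finitely many arrows of $H$ from $f'_0(s(g_1))$ to $f_0(t(g_1))$ have disjoint open neighborhoods $H_i$ on which $s$ is an open embedding. By properness, every arrow whose source and target are close enough to these two points lies in some $H_i$. So for a small connected open neighborhood $B$ of $g_1$ and all large $n$,
\[
F_n|_B=(s|_{H_i})^{-1}\circ(f'_n)_0\circ s
\]
for some $i$ depending on $n$. Along a subsequence $i$ is constant, and then $F_n$ converges in $C^r$ on $B$. Finitely many such sets $B$ have images covering $X$, and we take one subsequence for all of them.

Any arrow $g$ from $K_b$ to $K_a$ can be written as $hg_1k^{-1}$ with $g_1$ in one of the sets $B$. Extend $h$ and $k$ to connecting sections. Formula \eqref{Extension} then shows that the subsequence converges in $C^r$ near $g$ and near $g^{-1}$. By compactness it converges everywhere, and the limit is a complete map.
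\end{proof}

\section{Analysis on Spaces of Sections}\label{AnalysisSection}

We use two facts from \cite{FK,KM}. On a \Frechet space the $c^\infty$-topology is the given topology. A map between open subsets of Banach spaces which takes smooth curves to smooth curves is $C^\infty$ in the classical sense. The first two lemmas below are the usual exponential law and $\Omega$-lemma. We prove them because our domains have no boundary regularity. The notation is that of section~\ref{TopologySection}.

\begin{lemma}\label{ExponentialLaw}
For $j\le r$, a map $u$ from a finite-dimensional manifold $T$ to $\Gamma^j_L(E)$ is smooth if and only if it is $C^{\infty,j}$ on $T\times S$.
\end{lemma}

\begin{proof}
We may assume that $T$ is an open cube. If $u$ is smooth, each derivative $\partial^\beta_yu$ is a continuous map to $\Gamma^j_L(E)$, and this gives the conditions of definition~\ref{DomainDef}. Conversely, under those conditions the pointwise derivatives $u_\beta=\partial_y^\beta u$ are continuous maps to $\Gamma^j_L(E)$, by uniform continuity on compact sets. The increment of $u_\beta$ along a coordinate segment equals the $\Gamma^j_L(E)$-valued integral of the next derivative, as one sees by evaluating at points of $S$. Hence $u$ is smooth.
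\end{proof}

\begin{lemma}\label{OmegaLemma}
Let $\zeta$ be a fiber-preserving $C^{\infty,r}$ map from an open set $O\subset\R\times E$ to a $C^r$ vector bundle $E'$ over $S$. Suppose that $\zeta(\tau,0_x)$ is defined and is zero for all $\tau$ and all $x\notin L$. Then for $j\le r$ the map $(\tau,u)\mapsto\zeta(\tau,u(\cdot))$ is defined on an open subset of $\R\times\Gamma^j_L(E)$, and is smooth into $\Gamma^j_L(E')$.

If $1\le j<\infty$ and the points $(\tau,u(x))$, $x\in L$, lie in a fixed compact subset of $O$, then
\[
\|\zeta(\tau,u(\cdot))\|_j\le C(1+\|u\|_j),
\]
where $C$ depends on $(\tau,u)$ only through an upper bound for $\|u\|_{j-1}$.
\end{lemma}

\begin{proof}
The domain is open because $L$ is compact. The map takes smooth curves to smooth curves by lemma~\ref{ExponentialLaw} and the chain rule. In coordinates, a derivative $\partial^\alpha$ of order $j$ of $\zeta(\tau,x,u(x))$ is the sum of $D\zeta(\tau,x,u(x))\,\partial^\alpha u$ and a polynomial in the derivatives of $u$ of orders $1,\dots,j-1$. Derivatives of lower order consist of such polynomials alone. All coefficients are derivatives of $\zeta$ evaluated in the compact set, and so are bounded.
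\end{proof}

\begin{lemma}\label{FlowLemma}
Let $B^0\supset B^1\supset\cdots$ be Banach spaces with continuous inclusions, indexed by the finite $j\le r$. If $r=\infty$, let $B^\infty$ be their projective limit. Let $\UU\subset B^0$ be open, and let $\xi:[0,1]\times\UU\to B^0$ restrict to a smooth map $[0,1]\times(\UU\cap B^j)\to B^j$ for each finite $j\le r$. Assume that for $j\ge1$
\[
\|\xi_\tau(u)\|_j\le C(1+\|u\|_j),
\]
with $C$ depending only on $j$ and an upper bound for $\|u\|_{j-1}$. Let $\psi:\NN_0\to\NN_1$ be the time-one map of $\xi$ in $\UU$, on its maximal domain. Then $\NN_0$ and $\NN_1$ are open in $B^0$, and $\psi$ restricts to a diffeomorphism $\NN_0\cap B^j\to\NN_1\cap B^j$ for every $j\le r$.
\end{lemma}

\begin{proof}
For $j=0$ this is the standard theory of differential equations in Banach spaces. We show by induction on finite $j$ that a solution $u_\tau$, $0\le\tau\le1$, with initial value in $B^j$ is a solution in $B^j$.

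The maximal solution in $\UU\cap B^j$ agrees with $u_\tau$ where it is defined. By induction, $\|u_\tau\|_{j-1}$ is bounded on $[0,1]$. Gronwall's inequality then bounds $\|u_\tau\|_j$, and hence $\|\dot u_\tau\|_j$, on the maximal interval. So $u_\tau$ has a limit in $B^j$ at the right endpoint. This limit is a value of the given solution, and so lies in $\UU$. The solution therefore includes that endpoint and can be continued past it unless it is $1$. This completes the induction.

The same argument applies backwards in time. Smooth dependence on initial values in $B^j$ now gives the assertion for finite $j$. The case $j=\infty$ follows, because a curve in $B^\infty$ is smooth exactly when it is smooth in every $B^j$.
\end{proof}

\end{document}
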